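\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,natbib,booktabs}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\JB}{\mathrm{JB}}
\newcommand{\PLC}{\textnormal{\textbf{[PLC]}}}
\newcommand{\AUC}{\textnormal{\textbf{[AUC]}}}
\newcommand{\heading}[1]{\vskip .3cm \noindent \textbf{#1} \hskip .4cm}
\def\O{\Omega}
\def\o{\omega}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Implementing Joint Posterior Beliefs\\ through Arbitrary Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\begin{abstract}
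A partially informed mediator sends messages to privately informed players. Lagziel and Lehrer characterize the joint posteriors it can implement when the message is public and the state space is finite. We remove both restrictions. For any system of channels on a finite space, a joint posterior is implementable, together with its entire belief hierarchy, if and only if its support is measurable for the mediator, it admits a common prior, and the Lagziel--Lehrer conditions hold within each \emph{audience}, the set of players who hear everything that a given player hears. With private messages, the mediator's ignorance thus constrains each player separately. On arbitrary probability spaces, these conditions are replaced by a lower bound on products of likelihood ratios. We also characterize the implementation of finitely many orders of beliefs, and show that the problem becomes NP-hard for targets with several types per information cell.
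\end{abstract}

\bigskip
\noindent \emph{Journal of Economic Literature} classification numbers: C72, D82, D83.

\newpage
\setcounter{page}{1}

\section{Introduction}\label{sec:intro}

How much does a mediator gain from addressing players separately when it does not know what they know? Separate messages can move first-order beliefs independently of one another. But behavior also depends on what each player thinks the others believe. To control those beliefs, the mediator must coordinate its messages without seeing the private information with which they will be combined. This paper determines which joint posterior beliefs can be produced in this way.

Our starting point is the main theorem of \citet{LL}. In their model, the players and the mediator hold partitions of a finite state space, and the mediator sends a public signal. A target profile of posteriors prescribes a likelihood ratio for every two states that some player confuses. They prove that the target is implementable exactly when its support is measurable for the mediator and these ratios satisfy two conditions, called internal and external consistency. Together, the two conditions say that the ratios multiply to one around every closed chain of states in which each link is confused by a player or by the mediator. They describe the public channel as a simplification, and leave private messages aside.

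We let the mediator use any finite collection of channels, each heard by some of the players. Public and private signaling are the two extreme cases. A public signal that induces the target posteriors also makes them common knowledge, and we keep this requirement: the messages must induce the target's whole hierarchy of beliefs.

Our main theorem identifies the closed chains that still matter. They are the chains that do not involve the mediator, and the chains whose players all belong to one \emph{audience}, meaning that they all hear everything some fixed player hears. With a public signal there is a single audience, and we recover the theorem of \citeauthor{LL}. With private messages, every chain that involves the mediator and two different players drops out. Moreover, an implementable hierarchy can be induced, in every state, with the same probability that a fully informed mediator could achieve.

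\heading{Two investors and a hidden defect: motivating example.}
A project is sound in state $\o_2$ and defective in states $\o_1$ and $\o_3$. The three states are equally likely. In $\o_1$ investor~2 has noticed the defect, and in $\o_3$ investor~1 has noticed it. An auditor knows whether the project is sound, but not who has noticed a defect. The partitions of the investors and of the auditor are
\[
\cP_1=\{\{\o_1,\o_2\},\{\o_3\}\},\qquad
\cP_2=\{\{\o_1\},\{\o_2,\o_3\}\},\qquad
F=\{\{\o_1,\o_3\},\{\o_2\}\}.
\]
The auditor wants the following to be common knowledge: if investor~1 has noticed nothing, he assigns probability $\tfrac12$ to a sound project, and if investor~2 has noticed nothing, she assigns it probability $\tfrac23$.

A public report cannot do this. It has the same likelihood in $\o_1$ and $\o_3$, so it gives the two uninformed investors the same odds. A report sent only to investor~2 also fails. It can move her belief to $\tfrac23$, but in $\o_3$ investor~1 will not know whether it did. Now consider the private messages in Table~\ref{tab:example}.

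\begin{table}[ht]
\centering
\caption{Probabilities of the messages to investors 1 and 2}\label{tab:example}
\smallskip
\begin{tabular}{@{}lccc@{}}
\toprule
 & $(A,A)$ & $(B,A)$ & $(B,B)$\\
\midrule
Sound ($\o_2$) & $1/2$ & $1/2$ & $0$\\
Defective ($\o_1,\o_3$) & $1/2$ & $0$ & $1/2$\\
\bottomrule
\end{tabular}
\end{table}

Investor~1's message is a fair coin, so it leaves his belief about the project unchanged. Message $A$ moves an uninformed investor~2 to $\tfrac23$. Thus both investors hold the target beliefs unless the state is $\o_3$ and the messages are $(B,B)$. Each investor always knows whether this exception has occurred. Outside the exception, the target beliefs are therefore common knowledge. This happens with probability $\tfrac56$, and an auditor who knew the state could do no better.

\heading{The characterization.}
In the example, each investor's target can be induced on its own, and the two targets come from a common prior, namely $(\tfrac25,\tfrac25,\tfrac15)$. Theorem~\ref{th:main} shows that with private messages these two properties always suffice, and gives the corresponding condition for every system of channels. The proof uses one random number, which the mediator reports to each player in different units. Each player combines the report with his own information to recognize the same event, even though the mediator may be unable to recognize that event itself.

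Theorem~\ref{th:general} extends the characterization to arbitrary probability spaces. Conditions on closed chains are no longer sufficient there, and they are replaced by a lower bound on the products along certain open chains. This result also covers public signals.

Two further theorems vary the notion of implementation on finite spaces. Theorem~\ref{th:orders} treats the first $k$ orders of beliefs, for every $k$, and Theorem~\ref{th:attain} allows the implementing messages to differ from state to state. Finally, one may ask for a comparable test when the target is an arbitrary finite type space. Proposition~\ref{prop:hard} shows that this problem is NP-hard with two players.

\heading{Related literature.}
The closest work is \citet{LL}, from which we take the model, the notion of a joint belief, and the use of likelihood ratios along chains. Their conditions build on the cycle tests for a common prior of \citet{RN} and \citet{HS}, and on the information loops of \citet{LLW1,LLW2}. Our Lemma~\ref{lem:potential} is the standard argument underlying these tests. The new step is to combine the tests of different audiences into a single signaling function.

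\citet{ABST} characterize feasible distributions of posteriors under private signals, and \citet{MPT} formulate information design through distributions of belief hierarchies. In both papers the signals may depend freely on the state. \citet{BM} discuss designers who do not know the players' types, in terms of equilibrium outcomes. \citet{KMY} give conditions under which public messages reproduce the outcomes of private ones when the designer observes the players' types. We study a fixed target hierarchy and a designer with arbitrary partial information.

The model of overlapping channels comes from \citet{GP} and \citet{BTXZ}, as does the secret-sharing argument in Lemma~\ref{lem:share}. Theorem~\ref{th:orders} parallels the finding of \citet{Lipman} that a common prior imposes only support restrictions on finitely many orders of beliefs, and its proof uses a contagion structure in the spirit of \citet{Rubinstein}. The infima over chains in Section~\ref{sec:general} follow the construction of potentials in \citet{Rockafellar}. The closure rules in Section~\ref{sec:attain} resemble the graph foldings of \citet{Stallings}.

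\heading{The structure of the paper.}
Section~\ref{sec:prelim} sets out the model. Section~\ref{sec:main} defines the consistency conditions and states the main theorem. Section~\ref{sec:general} treats arbitrary state spaces, and Section~\ref{sec:ext} contains the extensions. The proofs are collected in the appendix.

\section{Preliminaries}\label{sec:prelim}

The set of players is $N=\{1,\dots,n\}$. Except in Section~\ref{sec:general}, the state space $\O$ is finite and the common prior $\mu$ is strictly positive. Player $i$ has a partition $\cP_i$ of $\O$, and the mediator has a partition $F$. The cells containing $\o$ are $\cP_i(\o)$ and $F(\o)$.

\subsection{Channels and audiences}

Player $i$ listens to a nonempty finite set $H_i$ of \emph{channels}, and $H=\bigcup_i H_i$. A \emph{signaling function} specifies a finite set $S^c$ for each $c\in H$ and an $F$-measurable map $\tau:\O\to\Delta(S)$, where $S=\prod_{c\in H}S^c$. When $s\in S$ is drawn, player $i$ observes $s_i=(s^c)_{c\in H_i}$. We write $\tau_i(o\mid\o)$ for the probability that $s_i=o$ in state $\o$.

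Write $i\preceq j$ if $H_i\subseteq H_j$. The \emph{audience} of player $i$ is
\[
U_i=\{j\in N: i\preceq j\}.
\]
Signaling is \emph{public} if all the sets $H_i$ are equal, in which case $U_i=N$. It is \emph{private} if they are distinct singletons, in which case $U_i=\{i\}$.

\subsection{Joint beliefs and their implementation}

\begin{definition}\label{def:jb}
A \emph{joint belief} $\JB$ consists of a nonempty set $\O_+\subseteq\O$ and, for every player $i$ and cell $p\in\cP_i$ that meets $\O_+$, a distribution $\JB_i(\cdot\mid p)$ whose support is $p\cap\O_+$.
\end{definition}

\citet{LL} also require that two players who confuse the same two states assign them the same odds. We do not need this assumption.

Given $\tau$, a \emph{type} of player $i$ is a pair $(p,o)$ with $p\in\cP_i$ and $\tau_i(o\mid\o)>0$ for some $\o\in p$. Its posterior is proportional to $\mu(\cdot)\tau_i(o\mid\cdot)$ on $p$.

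\begin{definition}\label{def:correct}
A type $(p,o)$ of player $i$ is \emph{correct of order $1$} if $p$ meets $\O_+$ and its posterior is $\JB_i(\cdot\mid p)$. It is \emph{correct of order $k+1$} if, in addition, $(\cP_j(\o),s_j)$ is correct of order $k$ for every $j\in N$ and every $(\o,s)$ with $\o\in p$, $s_i=o$ and $\tau(s\mid\o)>0$. It is \emph{correct} if it is correct of every order.
\end{definition}

Since $\JB$ assigns one belief to each cell, an induction shows that $(p,o)$ is correct of order $k$ exactly when its first $k$ orders of beliefs about $\O$, in the sense of \citet{MZ}, are those that $\JB$ assigns to $p$.

\begin{definition}\label{def:implement}
$\JB$ is \emph{implementable} if there are a signaling function $\tau$ and a signal $s^*\in S$ such that $\{\o:\tau(s^*\mid\o)>0\}=\O_+$ and $(\cP_i(\o),s^*_i)$ is correct for all $i\in N$ and $\o\in\O_+$. It is \emph{implementable to order $k$} if this holds with ``correct of order $k$'' in place of ``correct.''
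\end{definition}

Under public signaling everyone observes $s^*$, so implementation to order $1$ implies implementation. Definition~\ref{def:implement} then coincides with the notion of \citet{LL}.

If one player's type is correct at a pair $(\o,s)$ of positive probability, then all the players' types are correct there. Let $g_\tau(\o)$ denote the probability, given $\o$, that the types are correct.

\subsection{Chains and their weights}

For $\o\in\O_+$, define
\[
d_i(\o)=\frac{\JB_i(\o\mid\cP_i(\o))}{\mu(\o\mid\cP_i(\o))},
\]
and set $d_i=0$ outside $\O_+$. By Bayes' rule, a type $(p,o)$ is correct of order $1$ if and only if $\tau_i(o\mid\cdot)$ is a multiple of $d_i$ on $p$. Accordingly, we say that a function $h$ \emph{fits} player $i$ if $h=d_i\,x$ for some $\cP_i$-measurable $x\ge0$. We call such a function \emph{positive} if it is strictly positive on $\O_+$.

Let $\o,\o'\in\O_+$. If $\o'\in\cP_i(\o)$, there is a \emph{step of player $i$} from $\o$ to $\o'$, with weight $d_i(\o)/d_i(\o')$. If $\o'\in F(\o)$, there is a \emph{mediator step} from $\o$ to $\o'$, with weight $1$. A \emph{chain} is a finite sequence of consecutive steps, and its \emph{weight} is the product of their weights. A chain is \emph{closed} if it ends where it starts.

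\section{Consistency conditions and main result}\label{sec:main}

\subsection{Player consistency and audience consistency}

\begin{definition}
\emph{Player consistency} \PLC\ holds if every closed chain without mediator steps has weight one.
\end{definition}

\begin{definition}
A group $K\subseteq N$ is \emph{consistent with the mediator} if every closed chain made of mediator steps and steps of players in $K$ has weight one. \emph{Audience consistency} \AUC\ holds if every audience $U_i$ is consistent with the mediator.
\end{definition}

Both conditions can be expressed through functions that fit the players.

\begin{lemma}\label{lem:potential}
Let $K\subseteq N$ be nonempty and let $B$ be a partition of $\O_+$ that refines $F$ on $\O_+$. Permit the steps of players in $K$ and the mediator steps within cells of $B$. Every closed chain of permitted steps has weight one if and only if some positive function is constant on the cells of $B$ and fits every player in $K$.
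\end{lemma}

Taking $B$ to consist of singletons, \PLC\ holds if and only if a positive function $g$ fits all the players. Equivalently, $\JB$ has a common prior with support $\O_+$, namely the normalization of $\mu g$. A chain without mediator steps connects any two states in the same common knowledge component of $\O_+$, so $g$ is unique up to one constant per component. Let $g^*$ be the choice whose maximum on each component is $1$. It is the largest function bounded by $1$ that fits all the players.

If $\O_+$ is $F$-measurable, then $K$ is consistent with the mediator if and only if a positive $F$-measurable function fits all its members. By Proposition~1 of \citet{LL}, this holds exactly when the members' likelihood ratios agree on shared pairs of states and satisfy internal and external consistency in the model whose only players are those in $K$.

\subsection{Main characterization}

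\begin{theorem}[Implementation through arbitrary channels]\label{th:main}
Fix the partitions, the prior and the channels. A joint belief is implementable if and only if
\begin{enumerate}[(i)]
\item $\O_+$ is $F$-measurable;
\item \PLC\ holds; and
\item \AUC\ holds.
\end{enumerate}
In that case it is implemented by a signaling function with $g_\tau=g^*$, which under private signaling uses at most $|\cP_i|+1$ messages for player $i$. Every signaling function satisfies $g_\tau\le g^*$, even if the mediator observes the state.
\end{theorem}

The idea behind sufficiency is as follows. For each $i$, choose a positive $F$-measurable $f_i$ that fits the audience $U_i$. The mediator draws $u$ uniformly from $(0,1)$ and reports to player $i$ a rounded version of
\begin{equation}\label{eq:scaled}
u/f_i(\o).
\end{equation}
This uses only the mediator's information. The density of the report is proportional to $f_i$, so a low enough report induces the posterior required of player $i$. Furthermore, the ratio $g^*/f_i$ is constant on each of his cells within $\O_+$, so he knows it. By comparing the report with this ratio, he learns whether $u\le g^*(\o)$. This event is the same for all the players, and so it is common knowledge whenever it occurs.

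In the motivating example, $g^*=(1,1,\tfrac12)$, $f_1=(1,1,1)$ and $f_2=(\tfrac12,1,\tfrac12)$. The construction yields Table~\ref{tab:example}.

The two extreme systems of channels follow at once, since consistency of $N$ with the mediator implies both \PLC\ and \AUC.

\begin{corollary}\label{cor:extremes}
Suppose that $\O_+$ is $F$-measurable.
\begin{enumerate}[(i)]
\item Under private signaling, $\JB$ is implementable if and only if it has a common prior with support $\O_+$ and each single player is consistent with the mediator.
\item If some player hears only channels that everyone hears, then $\JB$ is implementable if and only if $N$ is consistent with the mediator.
\end{enumerate}
\end{corollary}

Part~(ii) contains Theorem~1 of \citet{LL}. It also shows that one player without any private channel is enough to cancel the gain from all the other channels. More generally, systems of channels are ranked by their maximal audiences.

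\begin{corollary}\label{cor:compare}
Consider two systems of channels for the same players, with audiences $(U_i)$ and $(U'_i)$. The first implements every joint belief that the second implements, for all state spaces, partitions and priors, if and only if each $U_i$ is contained in some $U'_j$.
\end{corollary}

\section{Arbitrary state spaces}\label{sec:general}

Now let $(\O,\Sigma,\mu)$ be any probability space, and let $\cP_1,\dots,\cP_n$ and $F$ be sub-$\sigma$-algebras of $\Sigma$. Equalities, inclusions and measurability are understood up to null sets.

A \emph{joint belief} consists of an event $\O_+$ with $\mu(\O_+)>0$ and measurable functions $d_i:\O\to[0,\infty)$ such that $\{d_i>0\}=\O_+$ and $\E[d_i\mid\cP_i]=1$ on $\O_+$. Under this belief, player $i$'s expectation of a bounded variable $\phi$ is $\E[\phi\, d_i\mid\cP_i]$. The notion of a function that fits a player is unchanged.

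A \emph{signaling function} is an $F$-measurable probability kernel $\tau$ into a product $S=\prod_{c\in H} S^c$ of measurable spaces. Let $\Prob$ be the joint law of $(\o,s)$, and let $\cG_i$ be generated by $\cP_i$ and $s_i$. An event $D\subseteq\O\times S$ is \emph{correct} if, for every $i$, it belongs to $\cG_i$ and
\begin{equation}\label{eq:correct}
\E[\phi\mid\cG_i]=\E[\phi\, d_i\mid\cP_i]\quad\text{on $D$, for every bounded $\Sigma$-measurable $\phi$.}
\end{equation}
Thus $D$ is an evident event, in the sense of \citet{MS}, on which everyone holds the target posterior. Since a single signal may have probability zero, we replace $s^*$ by sets of observations.

\begin{definition}\label{def:general}
$\JB$ is \emph{implementable} if there are a signaling function $\tau$, a correct event $D$, and a measurable set $O_i$ of observations for each player, such that
\begin{enumerate}[(i)]
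\item $\{\o:\tau(s_i\in O_i\text{ for all }i\mid\o)>0\}=\O_+$; and
\item $\O_+\times\{s:s_i\in O_i\}\subseteq D$ for every $i$.
\end{enumerate}
\end{definition}

For finite $\O$ and $S$ and singleton sets $O_i$, this is Definition~\ref{def:implement}.

To state the criterion, we need a version of ``one step along a chain'' that ignores null sets. For a sub-$\sigma$-algebra $\cG$ and a variable $z$ with values in $[0,\infty]$, let $\inf(z\mid\cG)$ be the essential supremum of all the $\cG$-measurable variables below $z$. For measurable $h:\O\to[0,1]$, put
\[
T_0h=\inf(h\mid F),\qquad T_jh=d_j\cdot\inf\bigl(h/d_j\mid\cP_j\bigr)\quad(j\in N),
\]
where $h/d_j=\infty$ and $T_jh=0$ outside $\O_+$. These operators do not increase $h$, so the following limits exist:
\begin{equation}\label{eq:limits}
g^*=\lim_{k\to\infty}(T_1\cdots T_n)^k\,1,\qquad
f_i^*=\lim_{k\to\infty}\Bigl(T_0\prod_{j\in U_i}T_j\Bigr)^k g^*.
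\end{equation}
The products denote composition in any fixed order.

\begin{theorem}\label{th:general}
On any probability space and for any system of channels, the following statements are equivalent.
\begin{enumerate}[(a)]
\item $\JB$ is implementable.
\item There are a function $g$ that fits all the players and, for each $i$, an $F$-measurable function $f_i$ that fits every player in $U_i$, such that $0<f_i\le g\le1$ on $\O_+$.
\item $f_i^*>0$ on $\O_+$ for every $i$.
\end{enumerate}
In that case some implementation has $\Prob(D\mid\Sigma)=g^*$. Every correct event satisfies $\Prob(D\mid\Sigma)\le g^*$, even if the mediator observes the state.
\end{theorem}

On a finite space, $f_i$ can always be scaled down until $f_i\le g$. Condition~(b) is then equivalent to the conditions of Theorem~\ref{th:main}, so infinite signal spaces add nothing there.

On a countable space, condition~(c) is a statement about chains. Call a chain \emph{$i$-admissible} if it begins with mediator steps and steps of players in $U_i$, and continues with steps of arbitrary players but no mediator steps. Either part may be empty.

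\begin{corollary}\label{cor:countable}
Let $\O$ be countable, with a strictly positive prior and information given by partitions. Then $\JB$ is implementable if and only if $\O_+$ is $F$-measurable and, for every $i\in N$ and $\o\in\O_+$, the weights of the $i$-admissible chains that start at $\o$ are bounded away from zero.
\end{corollary}

The next example shows that the conditions of Theorem~\ref{th:main} are insufficient on infinite spaces, even when the functions $g$ and $f_i$ can all be chosen bounded.

\begin{example}\rm
Let $\O=\O_+=\{0,1,2,\dots\}$, with any strictly positive prior and private signaling. Player~1's cells are $\{2k,2k+1\}$ for $k\ge0$. Player~2's cells are $\{0\}$ and $\{2k+1,2k+2\}$ for $k\ge0$. The mediator observes the parity of the state. The target doubles player~1's odds on the even state in each cell and leaves player~2's beliefs unchanged.

The function $g(k)=2^{-\lceil k/2\rceil}$ fits both players. The $F$-measurable function equal to $1$ on even states and $\tfrac12$ on odd states fits player~1, and a constant fits player~2. Hence \PLC\ and \AUC\ hold. However, a mediator step from $0$ to $2k$, followed by player steps back to $0$, is an admissible chain of weight $2^{-k}$. The target is not implementable.
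\end{example}

\section{Extensions and applications}\label{sec:ext}

We return to finite state spaces and finite signal sets.

\subsection{Finitely many orders of beliefs}

Some applications depend only on the first few orders of beliefs. The next theorem shows at which order each consistency condition begins to matter.

\begin{theorem}\label{th:orders}
Fix a joint belief.
\begin{enumerate}[(i)]
\item It is implementable to order $1$ if and only if $\O_+$ is $F$-measurable and each group $\{j:H_j=H_i\}$ is consistent with the mediator.
\item For every finite $k\ge2$, it is implementable to order $k$ if and only if $\O_+$ is $F$-measurable and \AUC\ holds.
\end{enumerate}
\end{theorem}

Thus the second order already imposes all the restrictions that any finite order imposes. Player consistency is an additional requirement only for the full hierarchy.

\subsection{Different messages in different states}\label{sec:attain}

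Definition~\ref{def:implement}, like its public counterpart, asks for one signal that works throughout $\O_+$. Say that $\JB$ is \emph{attainable} if some signaling function has $g_\tau>0$ on $\O_+$. This asks only that the target hierarchy arise with positive probability in each state of $\O_+$.

Let $(\approx_i)_{i\in N}$ be the smallest family of equivalence relations on $\O_+$ that satisfies the following rules.
\begin{enumerate}[(R1)]
\item If $\o'\in\cP_i(\o)$, then $\o\approx_i\o'$.
\item If $\o\approx_j\o'$ and $i\preceq j$, then $\o\approx_i\o'$.
\item If $\o\approx_i\o'$ and $\o'\in F(\o)$, then $\o\approx_j\o'$ for every $j$.
\end{enumerate}
The family is found by merging classes until no rule applies. A \emph{block} is a nonempty intersection of a class of $\approx_i$ with a cell of $F$. By (R3), the blocks do not depend on $i$.

\begin{theorem}\label{th:attain}
A joint belief is attainable if and only if
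\begin{enumerate}[(i)]
\item $\cP_i(\o)\cap F(\o')\subseteq\O_+$ whenever $\o\approx_i\o'$; and
\item every closed chain whose mediator steps stay within blocks has weight one.
\end{enumerate}
\end{theorem}

For example, suppose that signaling is private and that each cell of each player meets each cell of $F$ in at most one state. Then the classes of $\approx_i$ are player $i$'s cells within $\O_+$, and the blocks are singletons. Every joint belief that satisfies \PLC\ is attainable.

\subsection{Targets with several types per cell}

The most general finite target is a \emph{type space with a common prior}. It consists of finite sets of types, each attached to a cell of its player, and a distribution $\nu$ over states and type profiles from which the types' beliefs are derived. A joint belief that satisfies \PLC\ is the case of one type per cell. The conditions of Theorems~\ref{th:main}, \ref{th:orders} and~\ref{th:attain} can be checked in polynomial time, by computing the functions of Lemma~\ref{lem:potential} along spanning forests. Unless $\mathrm{P}=\mathrm{NP}$, no such test exists for general targets.

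\begin{proposition}\label{prop:hard}
Given the partitions and a finite type space with a rational common prior $\nu$, it is NP-hard to decide whether some private signaling function gives a player the belief hierarchy of one of these types with positive probability. This holds with two players, a uniform prior $\mu$, and a distribution $\nu$ whose marginal on $\O$ is $\mu$.
\end{proposition}

\section{Conclusion}

A mediator's partial information restricts joint beliefs through the groups of players who share an observation. On a finite space, the only restriction across such groups is a common prior. On an infinite space, the likelihoods of the different groups must also lie below a single bounded likelihood for all the players. These conditions are exact for every system of channels.

The results concern one target at a time. We do not characterize the distributions over targets that a single signaling function can generate, and Theorems~\ref{th:orders} and~\ref{th:attain} are proved only for finite state spaces.

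\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:potential}}

If $h$ is such a function, every permitted step from $\o$ to $\o'$ has weight $h(\o)/h(\o')$, so closed chains have weight one.

Conversely, fix a state $\o_0$ in each class of states connected by permitted steps. For $\o$ in that class, let $h(\o)$ be the weight of a permitted chain from $\o$ to $\o_0$. Reversing a chain inverts its weight, so the hypothesis makes $h(\o)$ independent of the chain. It follows that every permitted step from $\o$ to $\o'$ has weight $h(\o)/h(\o')$. Hence $h$ is constant on the cells of $B$, and $h/d_i$ is constant on $p\cap\O_+$ for every $i\in K$ and $p\in\cP_i$. Set $h=0$ outside $\O_+$. \qed

\subsection{Two auxiliary lemmas}

A \emph{direct scheme} draws a profile of messages $y=(y_i)_{i\in N}$ from an $F$-measurable kernel and shows player $j$ the messages $y_{\preceq j}=(y_i)_{i\preceq j}$. The first lemma, which follows \citet{GP} and \citet{BTXZ}, delivers any direct scheme through the channels.

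\begin{lemma}\label{lem:share}
Consider a direct scheme whose messages lie in finite sets or in $(0,\infty]$. There is a signaling function, with finitely many signals in the first case, such that $s$ determines $y$, the observation $s_j$ determines $y_{\preceq j}$, and the law of $s_j$ given $(\o,y)$ depends only on $y_{\preceq j}$.
\end{lemma}

\begin{proof}
Identify player $i$'s messages with a finite cyclic group in the first case, and with a Borel subset of the circle group in the second. Independently across $i$, draw shares $(z_{i}^c)_{c\in H_i}$ uniformly subject to $\sum_{c\in H_i}z_i^c=y_i$. Send the share $z_i^c$ on channel $c$. If $i\preceq j$, player $j$ sees all the shares of $y_i$. Otherwise he sees a proper subset of them, and these are independent and uniform whatever the value of $y_i$.
\end{proof}

In the finite case, a type $(p,s_j)$ has the same posterior over $(\o,y)$ as the type $(p,y_{\preceq j})$ of the direct scheme. By induction on $k$, one is correct of order $k$ if and only if the other is. Also, if $s^*$ consists of shares of $y^*$, then $\tau(s^*\mid\o)$ is a fixed positive multiple of the probability of $y^*$ given $\o$. In the finite sufficiency proofs, it is therefore enough to construct a direct scheme.

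Suppose that $\O_+$ is $F$-measurable and that, for each $i$, a positive $F$-measurable function $f_i$ fits every player in $U_i$. Let $r_i$ be a Borel map from $(0,\infty)$ to a finite set that contains a symbol $\emptyset$. The associated \emph{scaled scheme} draws $u$ uniformly from $(0,1)$, independently of the state, and sets
\[
y_i=r_i\bigl(u/f_i(\o)\bigr)\ \text{ if }\o\in\O_+,\qquad y_i=\emptyset\ \text{ otherwise}.
\]
This is a direct scheme.

\begin{lemma}\label{lem:scaled}
Let $(p,y_{\preceq j})$ be a type of player $j$ in a scaled scheme, with $y_j\ne\emptyset$. If $vf_j(\o)\le1$ for all $v\in r_j^{-1}(y_j)$ and $\o\in p\cap\O_+$, then the type is correct of order $1$.
\end{lemma}

\begin{proof}
Since $y_j\neq\emptyset$, the cell $p$ meets $\O_+$. For $i\preceq j$, both $f_i$ and $f_j$ fit player $j$, so $f_j/f_i$ equals a constant $\rho_i$ on $p\cap\O_+$. Let
\[
I=\{v>0: r_i(\rho_iv)=y_i\text{ for all }i\preceq j\}\subseteq r_j^{-1}(y_j).
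\]
In a state $\o\in p\cap\O_+$, player $j$ sees $y_{\preceq j}$ exactly when $u\in f_j(\o)I$. By hypothesis $f_j(\o)I\subseteq(0,1]$, so this has probability $f_j(\o)|I|$, where $|I|$ is Lebesgue measure. The same formula holds on $p\setminus\O_+$, where both sides vanish. Since $f_j$ fits $j$, the likelihood is a multiple of $d_j$ on $p$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\heading{Part 1: The upper bound.}
Let $\tau$ be any kernel, not necessarily $F$-measurable, and fix $i$. All the types are correct exactly when player $i$'s type is correct. Hence
\[
g_\tau(\o)=\sum_{o\,:\,(\cP_i(\o),o)\text{ is a correct type}}\tau_i(o\mid\o).
\]
On each cell of $\cP_i$, every term is a multiple of $d_i$. Thus $g_\tau$ fits every player. As $g_\tau\le1$, we get $g_\tau\le g^*$ whenever \PLC\ holds.

\heading{Part 2: Necessity.}
Suppose that $(\tau,s^*)$ implements $\JB$. Then $\O_+=\{\tau(s^*\mid\cdot)>0\}$ is $F$-measurable. Since $g_\tau\ge\tau(s^*\mid\cdot)$, the function $g_\tau$ is positive, and Part~1 and Lemma~\ref{lem:potential} give \PLC.

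Next, let $f_i=\mathbf 1_{\O_+}\tau_i(s_i^*\mid\cdot)$, which is positive and $F$-measurable. Fix $j\in U_i$ and a cell $q\in\cP_j$. Every observation of $j$ includes an observation of $i$. So, on $q\cap\O_+$,
\begin{equation}\label{eq:sum}
f_i(\o)=\sum_{o\text{ extends }s_i^*}\tau_j(o\mid\o).
\end{equation}
Consider a term that is nonzero at some $\o\in q\cap\O_+$. There is $s$ with $\tau(s\mid\o)>0$, $s_j=o$ and $s_i=s_i^*$. Because $(\cP_i(\o),s_i^*)$ is correct of order $2$, the type $(q,o)$ is correct of order $1$. The term is therefore a multiple of $d_j$ on $q$. By Eq.~\eqref{eq:sum}, $f_i$ fits $j$, and Lemma~\ref{lem:potential} gives \AUC.

\heading{Part 3: Sufficiency.}
By (i), (iii) and Lemma~\ref{lem:potential}, for each $i$ there is a positive $F$-measurable $f_i$ that fits every player in $U_i$. By (ii), $g^*$ is defined. On $\O_+$ put $x_i=g^*/f_i$. Both $g^*$ and $f_i$ fit $i$, so $x_i$ takes a single value $x_i(p)$ on $p\cap\O_+$ for each $p\in\cP_i$ that meets $\O_+$. Let $X_i$ be the set of these values.

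Let $r_i(v)$ be the least element of $X_i$ that is at least $v$, and let $r_i(v)=\emptyset$ if there is none. We regard $\emptyset$ as larger than every number. In the resulting scaled scheme, $y_i$ takes at most $|\cP_i|+1$ values. Since $x_i(\o)\in X_i$, for every $\o\in\O_+$ and every $i$,
\begin{equation}\label{eq:key}
y_i\le x_i(\o)\iff u/f_i(\o)\le x_i(\o)\iff u\le g^*(\o).
\end{equation}

Call a type $(p,y_{\preceq j})$ \emph{active} if $p$ meets $\O_+$ and $y_j\le x_j(p)$. For such a type, every $v\in r_j^{-1}(y_j)$ satisfies $v\le x_j(p)$, so $vf_j(\o)\le g^*(\o)\le1$ on $p\cap\O_+$. By Lemma~\ref{lem:scaled}, active types are correct of order $1$. If one player's type is active, the state lies in $\O_+$, and by Eq.~\eqref{eq:key} all the players' types are active. By induction, active types are correct of every order.

Let $y_i^*=\min X_i$. The profile $y^*$ is never sent outside $\O_+$. In $\o\in\O_+$ it is sent exactly when $u\le\min_i f_i(\o)y_i^*$, which has positive probability, and all the resulting types are active. Hence $y^*$ implements $\JB$. Finally, Eq.~\eqref{eq:key} gives $g_\tau\ge g^*$, and Part~1 gives equality. \qed

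\subsection{Proof of Corollary \ref{cor:compare}}

A subgroup of a group that is consistent with the mediator is also consistent with the mediator. The ``if'' direction thus follows from Theorem~\ref{th:main}.

Conversely, suppose that an audience $K$ of the first system is contained in no $U'_j$. Then $m=|K|\ge2$, and we may write $K=\{1,\dots,m\}$. Take $2m$ equally likely states $\o_l,\bar\o_l$, with indices modulo $m$. The only non-singleton cell of player $l\in K$ is $\{\o_l,\bar\o_l\}$, and the other players know the state. The mediator's cells are $\{\bar\o_l,\o_{l+1}\}$. Let $\O_+=\O$, let player~1 assign probability $\tfrac23$ to $\o_1$ in his non-singleton cell, and leave all the other beliefs unchanged.

The steps between distinct states form one cycle, of weight $2$. Removing any edge leaves a path, on which every closed chain has weight one. So \PLC\ holds, and a group is consistent with the mediator if and only if it does not contain $K$. The second system implements this joint belief and the first does not. \qed

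\subsection{Proof of Theorem \ref{th:general} and Corollary \ref{cor:countable}}

The event $\{\E[d_j\mid\cP_j]\ne1\}$ belongs to $\cP_j$ and $d_j$ vanishes on it. Hence $\E[d_j\mid\cP_j]$ takes only the values $0$ and $1$. In particular, $d_j$ is integrable, and a bounded $h\ge0$ fits $j$ if and only if $h=d_j\E[h\mid\cP_j]$.

\heading{Part 1: (a) implies (b).}
Let $D$ be a correct event. Taking $\phi=\mathbf 1_{\O\setminus\O_+}$ in Eq.~\eqref{eq:correct} shows that $D\subseteq\O_+\times S$. Let $D'\subseteq D$ belong to $\cG_j$, and put $h=\Prob(D'\mid\Sigma)$. For every bounded $\Sigma$-measurable $\phi$, Eq.~\eqref{eq:correct} gives
\[
\E[\phi h]=\E[\phi\mathbf 1_{D'}]=\E\bigl[\mathbf 1_{D'}\E[\phi\, d_j\mid\cP_j]\bigr]
=\E\bigl[h\,\E[\phi\, d_j\mid\cP_j]\bigr]=\E\bigl[\phi\, d_j\E[h\mid\cP_j]\bigr].
\]
Therefore $h$ fits $j$. In particular, $g=\Prob(D\mid\Sigma)$ fits all the players. So far we have not used the measurability of $\tau$ with respect to $F$.

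Now let $(\tau,D,(O_i))$ be an implementation. The event $D\cap\{s_i\in O_i\}$ belongs to $\cG_j$ for every $j\in U_i$, so its conditional probability $f_i$ given $\Sigma$ fits every such $j$. Clearly $f_i\le g\le 1$. By Definition~\ref{def:general}(ii), $f_i=\mathbf 1_{\O_+}\tau(s_i\in O_i\mid\cdot)$. By Definition~\ref{def:general}(i), $\O_+$ is $F$-measurable and $f_i>0$ on $\O_+$. Thus $f_i$ is $F$-measurable.

\heading{Part 2: (b) implies (a).}
The set $\O_+=\{f_i>0\}$ is $F$-measurable. Draw $u$ uniformly from $(0,1)$. Set $y_i=u/f_i(\o)$ on $\O_+$ and $y_i=\infty$ elsewhere, and deliver these messages by Lemma~\ref{lem:share}. Let $O_i$ consist of the observations that decode to $y_i\le1$, and let
\[
D=\{\o\in\O_+,\ u\le g(\o)\}.
\]
The probability that $s_i\in O_i$ for all $i$ is $\min_if_i(\o)$, which gives Definition~\ref{def:general}(i). If $y_i\le1$, then $u\le f_i(\o)\le g(\o)$, which gives Definition~\ref{def:general}(ii). It remains to prove that $D$ is correct.

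Fix $j$. Write $g=d_j\xi$ and $f_i=d_j\xi_i$ for $i\preceq j$, with $\xi$ and $\xi_i$ measurable with respect to $\cP_j$. These functions are positive on $\O_+$, so after replacing their zeros by $1$ we may assume that they are positive everywhere. Then $D=\{y_j\le\xi/\xi_j\}$, so $D\in\cG_j$.

Let $\psi$ be bounded and $\cG_j$-measurable. By Lemma~\ref{lem:share}, averaging over the shares gives $\E[\psi\mid\Sigma,u]=\bar\psi(\o,y_{\preceq j})$, where $\bar\psi$ is bounded and jointly measurable with respect to $\cP_j$ and the Borel sets. On $\O_+$, the substitution $u=d_j(\o)w$ yields
\[
\int_0^{g(\o)}\bar\psi\bigl(\o,(u/f_i(\o))_{i\preceq j}\bigr)\,du=d_j(\o)\Psi(\o),
\qquad
\Psi(\o)=\int_0^{\xi(\o)}\bar\psi\bigl(\o,(w/\xi_i(\o))_{i\preceq j}\bigr)\,dw .
\]
Here $\Psi$ is $\cP_j$-measurable and $d_j\Psi$ is bounded. Since $g\le1$, for every bounded $\Sigma$-measurable $\phi$ we obtain
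\begin{equation}\label{eq:test}
\E[\phi\,\psi\,\mathbf 1_D]=\E[\phi\, d_j\Psi].
\end{equation}
Put $\hat\phi=\E[\phi\, d_j\mid\cP_j]$. This function is bounded and vanishes where $\E[d_j\mid\cP_j]=0$. Applying Eq.~\eqref{eq:test} to $\hat\phi$ and to $\phi$,
\[
\E[\hat\phi\,\psi\,\mathbf 1_D]=\E[\hat\phi\, d_j\Psi]=\E[\hat\phi\,\Psi]=\E[\phi\, d_j\Psi]=\E[\phi\,\psi\,\mathbf 1_D].
\]
As $\psi$ was arbitrary, $\E[\phi\mid\cG_j]=\hat\phi$ on $D$. Thus $D$ is correct, and $\Prob(D\mid\Sigma)=g$.

\heading{Part 3: (b) is equivalent to (c).}
By construction, $T_jh$ is the largest function below $h$ that fits $j$, and $T_0h$ is the largest $F$-measurable function below $h$. Apply the operators in the definition of $g^*$ one at a time. This produces a decreasing sequence which, for each $j$, has a subsequence that fits $j$. The identity $h=d_j\E[h\mid\cP_j]$ passes to bounded decreasing limits, so $g^*$ fits all the players. Any function bounded by $1$ that fits all the players lies below every term of the sequence, and hence below $g^*$.

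In the same way, $f_i^*$ is the largest $F$-measurable function below $g^*$ that fits every player in $U_i$. Under (b) we therefore have $g\le g^*$ and $f_i\le f_i^*$, which gives (c). Under (c), the functions $g^*$ and $f_i^*$ satisfy (b). Part~2 applied to these functions attains $g^*$, and Part~1 shows that $g^*$ bounds $\Prob(D\mid\Sigma)$ for every correct event. This proves the theorem.

\heading{Part 4: Countable spaces.}
Measurability of $\O_+$ is necessary, so assume it. For $\o\in\O_+$,
\[
T_jh(\o)=\inf_{\o'\in\cP_j(\o)\cap\O_+}\frac{d_j(\o)}{d_j(\o')}\,h(\o'),\qquad
T_0h(\o)=\inf_{\o'\in F(\o)}h(\o').
\]
Steps from a state to itself have weight one, so any chain can be padded to follow the order of the operators in Eq.~\eqref{eq:limits}. Hence $g^*(\o)$ is the infimum of the weights of chains from $\o$ without mediator steps, and $f_i^*(\o)$ is the infimum of the weights of $i$-admissible chains from $\o$. The corollary follows from (c). \qed

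\subsection{Proof of Theorem \ref{th:orders}}

In both parts, $\O_+=\{\tau(s^*\mid\cdot)>0\}$ must be $F$-measurable, so we assume that it is.

\heading{Part (i).}
Under an implementation to order $1$, the positive $F$-measurable function $\mathbf 1_{\O_+}\tau_i(s_i^*\mid\cdot)$ fits every $j$ with $H_j=H_i$. This proves necessity.

For sufficiency, let $R$ contain one player from each group. The relation $\preceq$ is a partial order on $R$. For $i\in R$, choose a positive $F$-measurable $f_i$ that fits his group. On $\O_+$, define positive $F$-measurable functions $h_i$ recursively by
\[
\prod_{l\in R,\ l\preceq i}h_l=f_i,
\]
and set $h_i=0$ elsewhere. Take $\varepsilon>0$ with $\varepsilon h_i\le1$ for all $i\in R$. Given $\o$, let the messages $(y_i)_{i\in R}$ be independent bits with $\Prob(y_i=1\mid\o)=\varepsilon h_i(\o)$, and let all the other messages equal $1$. The profile of ones has positive probability exactly on $\O_+$. For a player in the group of $i\in R$, the likelihood of seeing only ones is a constant multiple of $f_i$. His type is therefore correct of order $1$.

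\heading{Part (ii).}
The derivation of \AUC\ from Eq.~\eqref{eq:sum} used only correctness of order $2$, which proves necessity.

For sufficiency, take the functions $f_i$ given by \AUC\ and Lemma~\ref{lem:potential}. Scale them so that $\delta\le f_i\le1$ on $\O_+$ for some $\delta\in(0,1)$. Let $r_i(v)$ be the largest $\ell\in\{1,\dots,k\}$ with $v\le\delta^{\ell-1}$, and let $r_i(v)=\emptyset$ if $v>1$. By Lemma~\ref{lem:scaled}, every type of $j$ with $y_j\neq\emptyset$ is correct of order $1$.

If $y_j\in\{\ell+1,\dots,k\}$, then $\o\in\O_+$ and $u\le\delta^\ell$. So $u/f_i(\o)\le\delta^{\ell-1}$, and $y_i\in\{\ell,\dots,k\}$ for every $i$. By induction on $\ell$, every type with $y_j\in\{\ell,\dots,k\}$ is correct of order $\ell$. The profile $(k,\dots,k)$ has probability at least $\delta^k$ on $\O_+$ and zero elsewhere, so it implements $\JB$ to order $k$. \qed

\subsection{Proof of Theorem \ref{th:attain}}

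\heading{Part 1: Necessity.}
Suppose that $g_\tau>0$ on $\O_+$. For $\o\in\O_+$, let $O_j(\o)$ be the set of observations $o$ such that $(\cP_j(\o),o)$ is a correct type. Let $Z(\o)$ be the set of signals of positive probability in $\o$ at which the types are correct. A correct type has positive likelihood at every state of its cell within $\O_+$. Hence, for every $j$,
\begin{equation}\label{eq:Z}
O_j(\o)=\{s_j:s\in Z(\o)\},\qquad Z(\o)=\{s:\tau(s\mid\o)>0,\ s_j\in O_j(\o)\}.
\end{equation}
Consider the equivalence relations defined by $O_j(\o)=O_j(\o')$. They satisfy (R1) by definition. They satisfy (R2), because $O_i(\o)$ is the projection of $O_j(\o)$ when $i\preceq j$. They satisfy (R3), because if $O_i(\o)=O_i(\o')$ and $\o'\in F(\o)$, then Eq.~\eqref{eq:Z} gives $Z(\o)=Z(\o')$. By minimality, $\o\approx_j\o'$ implies $O_j(\o)=O_j(\o')$.

It follows that $Z(\o)$ is constant on each block, and so is $g_\tau(\o)=\tau(Z(\o)\mid\o)$. Since $g_\tau$ is positive and fits all the players, Lemma~\ref{lem:potential} gives (ii).

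For (i), let $\o\approx_i\o'$ and $\o''\in\cP_i(\o)\cap F(\o')$. Choose $o\in O_i(\o)=O_i(\o')$, which is nonempty because $g_\tau(\o)>0$. Then $\tau_i(o\mid\o'')=\tau_i(o\mid\o')>0$. The correct type $(\cP_i(\o),o)$ thus assigns positive probability to $\o''$, so $\o''\in\O_+$.

\heading{Part 2: Sufficiency.}
By (ii) and Lemma~\ref{lem:potential}, some positive $g$ fits all the players and takes a constant value $g(b)$ on each block $b$. Fix $\varepsilon>0$ with $\varepsilon\sum_bg(b)\le1$. In state $\o$, the mediator selects each block $b\subseteq F(\o)$ with probability $\varepsilon g(b)$, and lets $y_i$ be the class of $\approx_i$ that contains $b$. With the remaining probability it sends $\emptyset$ to everyone. By (R2), $y_j$ determines $y_{\preceq j}$.

Call a type of player $j$ \emph{active} if $y_j$ is a class $Q$ that meets his cell $p$. In that case $p\cap\O_+\subseteq Q$, by (R1). For $\o\in p\cap\O_+$, the only block inside $Q\cap F(\o)$ is the block of $\o$, so the message $Q$ has likelihood $\varepsilon g(\o)$. For $\o\in p\setminus\O_+$, condition~(i) gives $Q\cap F(\o)=\emptyset$, so the likelihood is zero. Hence active types are correct of order $1$.

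The same argument shows that a type is active exactly when the selected block contains the true state, and then all the types are active. By induction, active types are correct, so $g_\tau\ge\varepsilon g>0$ on $\O_+$. \qed

\subsection{Proof of Proposition \ref{prop:hard}}

Deciding whether a graph has a proper coloring with three colors is NP-complete \citep{GJS}. We may assume that the graph is connected and has an edge.

Create a state $(e,v)$ for each edge $e$ and endpoint $v$ of $e$, and a state $v^\circ$ for each vertex $v$. The prior is uniform. Let $a_v=\{(e,v):e\ni v\}$. The mediator's cells are the sets $a_v$ and the singletons $\{v^\circ\}$. Player~1's cells are the pairs $p_e=\{(e,v):v\in e\}$ and the singletons $\{v^\circ\}$. Player~2's cells are the sets $q_v=a_v\cup\{v^\circ\}$.

In the target, player~2 has a type $(v,\gamma)$ for each vertex $v$ and color $\gamma\in\{1,2,3\}$. Player~1 has the types $(v^\circ,\gamma)$, and a type $(e,\kappa)$ for each edge $e$ and each of the six proper colorings $\kappa$ of its endpoints. Before normalization, $\nu$ assigns
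\[
\text{weight $1$ to }\bigl((e,v),\,(e,\kappa),\,(v,\kappa(v))\bigr),\qquad
\text{weight $\gamma$ to }\bigl(v^\circ,\,(v^\circ,\gamma),\,(v,\gamma)\bigr).
\]
Each state has total weight $6$, so the marginal of $\nu$ on $\O$ is $\mu$. Type $(v,\gamma)$ assigns probability $\gamma/(\gamma+2\deg v)$ to $v^\circ$. Thus player~2's types have distinct first-order beliefs, and player~1's types have distinct second-order beliefs.

Suppose that $\chi$ is a proper coloring. On $a_v$, the mediator draws a uniform permutation $\pi$ of the colors. It sends the coloring $\pi\circ\chi$ to player~1 and the color $\pi(\chi(v))$ to player~2. At $v^\circ$, it sends the color $\gamma$ to both players with probability $\gamma/6$. Map player~1's type $(p_e,\pi\circ\chi)$ to $(e,(\pi\circ\chi)|_e)$, and map the other types to the target types with the same cell and color. Exactly one permutation produces each proper coloring of $e$, so this map preserves beliefs over states and opposing types. It therefore preserves hierarchies.

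Conversely, suppose that under some private signaling function a type has the hierarchy of a target type. In finite type spaces, two types with the same hierarchy have the same belief over the state and the opponent's hierarchy \citep{MZ}. Every target type reaches a type of the form $(e,\kappa)$ in at most two steps of positive belief. So there are an edge $e$ and a message $s_1$ such that $(p_e,s_1)$ has the hierarchy of some $(e,\kappa_e)$.

Let $v\in e$. The message $s_1$ has positive probability on $a_v$, so there is $s_2$ such that $(s_1,s_2)$ has positive probability on $a_v$. The type $(q_v,s_2)$ must have the hierarchy of $(v,\kappa_e(v))$. For every edge $e'\ni v$, this type assigns positive probability to the state $(e',v)$ together with the type $(p_{e'},s_1)$. Hence $(p_{e'},s_1)$ has the hierarchy of some $(e',\kappa_{e'})$ with $\kappa_{e'}(v)=\kappa_e(v)$, and $\kappa_{e'}$ is uniquely determined by that hierarchy.

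By connectivity, the single message $s_1$ assigns a proper coloring to every edge, and these colorings agree at every vertex. The graph therefore has a proper coloring with three colors. \qed

\end{document}
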